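\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\makeatletter
\let\NAT@parse\undefined
\makeatother
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Rp}{R^{\mathrm{pr}}}

\begin{document}
\title{Coding and predicting hidden Markov sources with many states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the minimax redundancy, minimax regret and minimax
prediction risk of stationary hidden Markov sources with a large number $k$ of
states over an alphabet of $\ell\le k$ symbols. For every length $n\ge k$, the
first two quantities and $n$ times the third equal, up to absolute constants,
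the regret of $n\log\ell/\log k$ draws from an unknown distribution on $k^2$
letters. For $\ell<k$, matching bounds were known only when $n$ exceeds a fixed
power of $k$, and the known upper bound turns out not to be tight near $n=k^2$.
Below $k^2$ we also identify the leading constant. In particular, predicting a
binary source to within $\epsilon\in(0,1)$ bits takes $k^{2-\epsilon+o(1)}$
observations, polynomially fewer than the number of parameters. The proofs carry
the censoring method for infinite alphabets over to the unobserved transitions
of the hidden chain.
\end{abstract}

{\bf keywords:} hidden Markov models; redundancy; \textsc{nml}; prediction;
censoring; minimax.

\section{Introduction}

The subject of this paper is universal coding and prediction for hidden Markov
sources that have many states and few output symbols. The alphabet is
$\X=\{0,\ldots,\ell-1\}$ with $\ell\ge2$. We write $X_{1:n}$ for
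$X_1,\ldots,X_n$ and $P^n$ for its law under a source $P$. The symbols $H$, $I$
and $D$ stand for entropy, mutual information and relative entropy
\citep[see][]{CT}. Logarithms other than $\ln$ are binary. The signs $\lesssim$
and $\asymp$ hide absolute constants.

\begin{dfn}
Let $A$ be a $k\times k$ stochastic matrix, $\pi$ an invariant probability of
$A$, and $B$ a $k\times\ell$ stochastic matrix. Let $(Z_t)_{t\in\mathbb Z}$ be
the stationary Markov chain defined by $\pi$ and $A$. Given this chain, let the
$X_t$ be independent with laws $B(Z_t,\cdot)$. The \emph{hidden Markov class}
$\Lambda=\Lambda_{k,\ell}$ is the set of all sources obtained in this way.
\end{dfn}

No mixing, rank or identifiability condition is imposed. Three quantities
measure the price of not knowing the source. The \emph{minimax redundancy} is
\[
R^+(\Lambda^n)=\inf_{Q}\sup_{P\in\Lambda}D(P^n,Q),
\]
where $Q$ ranges over probabilities on $\X^n$. The \emph{minimax regret} is the
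analogous quantity for individual strings. By \citet{Sh} it is
\[
R^*(\Lambda^n)=\inf_Q\max_{\x\in\X^n}\sup_{P\in\Lambda}\log\frac{P^n(\x)}{Q(\x)}
=\log\sum_{\x\in\X^n}\sup_{P\in\Lambda}P^n(\x).
\]
The \emph{minimax prediction risk} is
\[
\Rp_n(\Lambda)=\inf_q\sup_{P\in\Lambda}
\E_P\log\frac{P(X_{n+1}\mid X_{1:n})}{q(X_{n+1}\mid X_{1:n})},
\]
where $q$ ranges over conditional probabilities. If the source is indexed by a
random parameter $\theta$, then
\begin{equation}\label{eq:basic}
I(\theta;X_{1:n})\le R^+(\Lambda^n)\le R^*(\Lambda^n)\le n\log\ell,
\qquad I(\theta;X_{n+1}\mid X_{1:n})\le\Rp_n(\Lambda).
\end{equation}

For fixed $k$ and $\ell$, the regret is of order $\log n$. Codes achieving this
order are a standard tool for estimating the number of states \citep{LN,GB}.
Sample size bounds that are polynomial in the size of the model go back to
\citet{AW}, and \citet{SKLV} showed that windows of logarithmic length suffice
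for approximate prediction. The sharpest result we know for growing $k$ is the
following. Our proofs do not use it.

\begin{thm}[\citealp{HJW24}]\label{th:known}
If $n$ exceeds a suitable constant times $k(k+\ell)$, then
\[
\Rp_n(\Lambda_{k,\ell})\lesssim
\frac{k\ell}{n}\log\frac{n}{k\ell}+\frac{k^2}{n}\log\frac{n}{k^2}.
\]
A lower bound of the same order holds if $\ell\ge k$, and also if $n\ge k^{c}$
for a suitable absolute constant $c$.
\end{thm}

\begin{rem}
The upper bound counts parameters as though the states were observed. This is
accurate when one symbol can reveal a state. When $\ell<k$, the theorem gives no
lower bound for $n<k^c$ and no upper bound for $n<k^2$. It therefore leaves open
how much data is needed to predict a binary hidden Markov source to a given
accuracy.
\end{rem}

Our approach comes from coding on infinite alphabets. \citet[Theorem 4]{BGG}
bound the Shtarkov sum by means of a cutoff. The few frequent symbols are paid
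for as parameters, and the rare symbols are controlled through their total mass
alone. Their censoring code implements this split with an escape symbol. We
apply the same split to the \emph{transitions} of the hidden chain. Two
obstacles appear: the transitions are not observed, and the rare ones may carry
all the mass. On the other hand, it takes about
\[
L=\frac{\log k}{\log\ell}
\]
output symbols to single out a rare transition. One may thus hope that only
$n/L$ of them have to be paid for. We turn this hope into a proof in two
different ways.

The results are expressed through the function
\[
\psi(N,d)=N\log\Big(1+\frac dN\Big)+d\log\Big(1+\frac Nd\Big),\qquad N,d>0.
\]
Up to constants, this is the regret of $N$ draws from an unknown distribution on
$d\ge2$ letters \citep[see][]{OS}. We address three questions.
\begin{enumerate}
\item What are the orders of $R^+$, $R^*$ and $\Rp$ when $\ell\le k\le n$?
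\item Does accurate prediction require as many observations as there are
parameters?
\item Can the leading constant be found when $n$ is below $k^2$?
\end{enumerate}

Section~\ref{sec:struct} collects structural properties of the three quantities.
Section~\ref{sec:classes} answers the first question: by
Theorem~\ref{th:order}, $R^+$, $R^*$ and $n\Rp_n$ all have order $\psi(n/L,k^2)$.
Section~\ref{sec:censor} describes a censoring code and answers the other two
questions. Theorem~\ref{th:sharp} shows that the three quantities are equivalent
to $(2-a)\,n\log\ell$ when $n=k^a$, $1\le a<2$ and $\ell=k^{o(1)}$. The sample
size needed for a given accuracy follows in Corollary~\ref{cor:sample}. All the
results concern information, not computation. Our codes are not efficient, and
there is evidence that efficiency is out of reach for this class
\citep{MR,SKLV}.

\section{Structural properties of regret, redundancy and prediction risk}
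\label{sec:struct}

We will use the following properties of $\psi$, which are checked in
Appendix~\ref{app:psi}. It is symmetric and non-decreasing in each argument, and
$\psi(cN,cd)=c\,\psi(N,d)$. Hence multiplying its arguments by constants changes
it by a constant factor at most. Moreover,
\begin{equation}\label{eq:psi}
N\le N\log\Big(1+\frac dN\Big)\le\psi(N,d)\le3N\log\Big(1+\frac dN\Big)
\qquad\text{if }N\le d.
\end{equation}
Finally, there are at most $2^{\psi(N,d)}$ monomials of degree at most $N$ in
$d$ variables.

The first proposition bounds a Shtarkov sum by a dimension. Its proof is the
determinant argument behind Auerbach's lemma, as used for barycentric spanners
by \citet{AK}.

\begin{prop}\label{prop:dim}
Let $\mathcal P$ be a set of probability mass functions on $\X^n$, and let
$\mathcal V$ be a linear space of real functions on $\X^n$. Assume that for
every $P\in\mathcal P$ some $f\in\mathcal V$ satisfies
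$\max_\x|f(\x)-P(\x)|\le\ell^{-n}$. Then
\[
\sum_{\x\in\X^n}\sup_{P\in\mathcal P}P(\x)\le1+2\dim\mathcal V .
\]
\end{prop}

\begin{rem}\label{rem:poly}
Suppose that $f(\x)$ is a polynomial in some parameters, with coefficients that
depend on $\x$ only. Then $f$ lies in the span of the coefficient functions, so
$\dim\mathcal V$ may be taken to be at most the number of monomials. For hidden
Markov sources, $P^n$ itself has degree $2n$ in $(\pi,A,B)$, which gives the
usual parameter count. To do better we will lower the degree.
\end{rem}

\begin{IEEEproof}
Let $d=\dim\mathcal V$ and $\mathcal K=\{f\in\mathcal V:\sum_\x|f(\x)|\le2\}$.
This set is compact and spans $\mathcal V$. Choose $f_1,\ldots,f_d\in\mathcal K$
so as to maximize the absolute value of their determinant in a fixed basis of
$\mathcal V$. By Cramer's rule, every $f\in\mathcal K$ is a combination of the
$f_i$ with coefficients in $[-1,1]$. The function that approximates a given
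$P\in\mathcal P$ belongs to $\mathcal K$. Hence
$P(\x)\le\ell^{-n}+\sum_i|f_i(\x)|$, and it remains to sum over $\x$.
\end{IEEEproof}

The second proposition connects prediction with coding. Its first part is due to
\citet{HJW24}, who build on the averaging device of \citet{YB}. We include the
short proof.

\begin{prop}\label{prop:pred}
For $\Lambda=\Lambda_{k,\ell}$ and $n\ge1$,
\begin{equation}\label{eq:predup}
\Rp_n(\Lambda)\le\frac{R^+(\Lambda^{n+1})+\log k}{n+1}.
\end{equation}
For every random parameter $\theta$ indexing sources of $\Lambda$ and every
$n'\ge n$,
\begin{equation}\label{eq:predlow}
\Rp_n(\Lambda)\ge\frac{I(\theta;X_{1:n'})}{n'}-\frac n{n'}\log\ell-\frac{\log k}{n+1}.
\end{equation}
\end{prop}

\begin{IEEEproof}
For $P\in\Lambda$, the numbers $h_t=H(X_{t+1}\mid X_{1:t})$ decrease to the
entropy rate $h$. Given $Z_0$, the outputs at positive times are independent of
the earlier outputs, so $H(X_{t+1}\mid X_{1:t},Z_0)\le h$. Therefore
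\begin{equation}\label{eq:memory}
(n+1)h_n\le H(X_{1:n+1})\le\log k+(n+1)h\le\log k+(n+1)h_n .
\end{equation}
Given a probability $Q$ on $\X^{n+1}$, let
\[
q(x\mid x_{1:n})=\frac1{n+1}\sum_{t=0}^nQ(X_{t+1}=x\mid X_{1:t}=x_{n-t+1:n}).
\]
By convexity and stationarity,
\[
\E_P[-\log q(X_{n+1}\mid X_{1:n})]\le\frac{H(X_{1:n+1})+D(P^{n+1},Q)}{n+1}.
\]
Subtracting $h_n$ and using (\ref{eq:memory}) gives (\ref{eq:predup}).

When $\theta$ is random, the mixture source is stationary too. Its entropies
thus satisfy $H(X_{1:n'})\le n\log\ell+n'H(X_{n+1}\mid X_{1:n})$. By
(\ref{eq:memory}),
\[
H(X_{1:n'}\mid\theta)\ge n'\,\E h\ge
n'\Big(H(X_{n+1}\mid X_{1:n},\theta)-\frac{\log k}{n+1}\Big).
\]
Subtracting this from the previous bound and using (\ref{eq:basic}) gives
(\ref{eq:predlow}).
\end{IEEEproof}

\section{Hidden Markov classes}\label{sec:classes}

\begin{thm}\label{th:order}
Let $k\ge32$, $2\le\ell\le k\le n$ and $\Lambda=\Lambda_{k,\ell}$. Then
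\[
R^+(\Lambda^n)\asymp R^*(\Lambda^n)\asymp n\,\Rp_n(\Lambda)\asymp
\psi\Big(\frac nL,k^2\Big).
\]
Equivalently for the prediction risk,
\[
\Rp_n(\Lambda)\asymp
\begin{cases}
\dfrac1L\log\Big(1+\dfrac{Lk^2}n\Big)&\text{if }k\le n\le Lk^2,\\[3mm]
\dfrac{k^2}n\log\Big(1+\dfrac n{Lk^2}\Big)&\text{if }n\ge Lk^2 .
\end{cases}
\]
\end{thm}

\begin{rem}
The upper bound of Theorem~\ref{th:known} is thus tight as soon as
$n\ge L^2k^2$, but not in general. Take $\ell=2$ and let $n$ be a constant
multiple of $k^2$. That bound is then of constant order, whereas the risk has
order $\log\log k/\log k$.
\end{rem}

\subsection{Upper bound on minimax regret}

The next proposition splits the transitions at a cutoff. It shows that the
likelihood is very nearly a polynomial of degree $O(n/L)$ in the part of the
matrix that is expensive to describe. Extracting a low-rank part from the rare
transitions is in the spirit of the matrix approximations of \citet{FK}.

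\begin{prop}\label{prop:upper}
Let $k,\ell\ge2$, $n\ge1$ and $J=\lceil6n\log(3\ell)/\log k\rceil$. Then
\[
R^*(\Lambda^n)\le\psi(J,k^2)+\psi\big(3n,\,k\ell+4k^{5/3}\big)
+k^{5/3}\log(k^2+1)+2 .
\]
\end{prop}

\begin{IEEEproof}
Fix a source with parameters $(\pi,A,B)$. Let $u_a=\sqrt{\pi_a}$, and let $B_x$
be the diagonal matrix with entries $B(a,x)$. Define
$G_{ab}=\pi_aA_{ab}/\sqrt{\pi_a\pi_b}$ if $\pi_a\pi_b>0$, and $G_{ab}=0$
otherwise. The chain never leaves the support of $\pi$, so
\begin{equation}\label{eq:product}
P^n(\x)=u^\top B_{x_1}G\,B_{x_2}G\cdots G\,B_{x_n}u .
\end{equation}
In Euclidean and operator norms, $\|u\|=1$ and $\|B_x\|\le1$. Both marginals of
$(\pi_aA_{ab})$ equal $\pi$, so the Cauchy--Schwarz inequality gives
$|v^\top Gw|\le\|v\|\,\|w\|$. Thus $\|G\|\le1$. In particular, the entries of
$G$, which are non-negative, sum to at most $k$.

Let $S$ retain the entries of $G$ that exceed the cutoff $k^{-2/3}$. There are
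at most $k^{5/3}$ of them. The squared entries of $G-S$ sum to at most
$k^{-2/3}\cdot k=k^{1/3}$, and so do its squared singular values. Removing the
$\lfloor k^{2/3}\rfloor$ largest singular values, we obtain
\[
G=S+UV^\top+E,\qquad\|E\|^2\le\frac{k^{1/3}}{\lfloor k^{2/3}\rfloor+1}\le k^{-1/3},
\]
where $U$ and $V$ are $k\times\lfloor k^{2/3}\rfloor$ matrices. The matrix
$F=S+UV^\top$ satisfies $\|F\|\le2$.

Substitute $G=F+E$ in (\ref{eq:product}) and expand. Let $f(\x)$ be the sum of
the terms that contain at most $J$ factors $E$. For every $\x$,
\[
|f(\x)-P^n(\x)|\le\sum_{j>J}\binom{n-1}jk^{-j/6}\,2^{n-1-j}
\le k^{-J/6}\,3^n\le\ell^{-n}.
\]

Now fix the support of $S$, for which there are at most $(k^2+1)^{k^{5/3}}$
choices. Then $f(\x)$ is a polynomial whose coefficients depend on $\x$ only.
It has degree at most $J$ in the $k^2$ entries of $E$. It has total degree at
most $2+n+2(n-1)=3n$ in the remaining variables, namely the entries of
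$u,B,S,U,V$. These number at most $k\ell+4k^{5/3}$. By Remark~\ref{rem:poly},
the functions $f$ arising from all sources of $\Lambda$ lie in one space
$\mathcal V$ with
\[
\log\dim\mathcal V\le k^{5/3}\log(k^2+1)+\psi(J,k^2)+\psi\big(3n,k\ell+4k^{5/3}\big).
\]
Proposition~\ref{prop:dim} completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bounds in Theorem~\ref{th:order}]
Let $\Psi=\psi(n/L,k^2)$, and note that $1\le L\le\log k\le\sqrt k$. If
$n\le k^{9/5}$, then
\[
\Psi\ge\frac nL\log\frac{k^2}n\ge\frac{n\log\ell}5\ge\frac{R^*(\Lambda^n)}5 .
\]

Assume now that $n>k^{9/5}$. We claim that $k^{5/3}\log n\lesssim\Psi$. For
$n\le k^3$, this follows from $\Psi\ge\min(n/L,k^2)\ge k^{9/5}/\log k$. For
$n>k^3$, it follows from $\Psi\ge k^2\log(n/k^{5/2})\ge(k^2\log n)/6$. The claim
takes care of the last two terms in Proposition~\ref{prop:upper}. The first term
is at most $17\Psi$, because $J\le17n/L$. If $L\le3$, the second term is at most
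$\psi(3n,5k^2)\le9\Psi$. If $L>3$, then $\ell<k^{1/3}$, and the second term is
at most $\psi(3n,5k^{5/3})\lesssim k^{5/3}\log n$.

Hence $R^+(\Lambda^n)\le R^*(\Lambda^n)\lesssim\Psi$ in all cases. Since
$\Psi\ge k/\log k\ge\log k$, inequality (\ref{eq:predup}) gives
$n\Rp_n(\Lambda)\lesssim\Psi$.
\end{IEEEproof}

\subsection{Lower bounds on minimax redundancy and prediction risk}

The lower bounds rest on two lemmas. The first adapts the prior of
\citet[Theorem 6]{BGG}, which hides one letter in each block of an alphabet. We
state it with several layers, as Section~\ref{sec:censor} will need them.

Let $m,r,b,K$ be positive integers with $rb\le m$. Cut $\{0,\ldots,rb-1\}$ into
$r$ blocks of $b$ consecutive integers. A \emph{cell} is a triple $(j,i,v)$,
where $1\le j\le K$ is a layer, $0\le i<m$, and $v$ is a block. The parameter
$\theta$ assigns to each cell an independent uniform element $\theta(j,i,v)$ of
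$v$. A \emph{path} $(Y_0,\ldots,Y_K)$ is drawn as follows. The starting point
$Y_0$ is uniform on $\{0,\ldots,m-1\}$, and $Y_j=\theta(j,Y_{j-1},V_j)$, where
the $V_j$ are independent uniform blocks.

\begin{lem}\label{lem:blocks}
Assume that $K=1$, or that $r\ge2$ and $m=rb$. Let $\Xi$ consist of $N$ paths
that are independent given $\theta$. Then
\[
I(\theta;\Xi)\ge\frac{KN\log b}{1+2N/(mr)} .
\]
\end{lem}

\begin{IEEEproof}
Each $V_j$ is the block that contains $Y_j$. So $\Xi$ reveals which cells
$(j,Y_{j-1},V_j)$ were visited, together with the value of $\theta$ at these
cells. Given $\Xi$, the other values are still independent and uniform. Hence
$I(\theta;\Xi)$ is $\log b$ times the expected number of visited cells.

Let $\alpha_j$ be the probability that two given paths agree at index $j$. Then
$\alpha_0=1/m$ and $\alpha_j\le\alpha_{j-1}/r+1/(rb)$. Under either assumption,
it follows that $\alpha_{j-1}\le2/m$ for $1\le j\le K$. Two given paths
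therefore visit the same cell of layer $j$ with probability at most $2/(mr)$.
Let $C_j$ be the sum of the squared numbers of visits to the cells of layer $j$,
so that $\E C_j\le N+2N^2/(mr)$. By the Cauchy--Schwarz inequality, at least
$N^2/C_j$ cells of that layer are visited. Jensen's inequality and summation
over $j$ give the result.
\end{IEEEproof}

The second lemma is a version of the classical lower bound for memoryless
sources on large alphabets. It is proved in Appendix~\ref{app:pairs}.

\begin{lem}\label{lem:pairs}
For all $m\ge2$ and $N\ge1$ there is a random $m\times m$ stochastic matrix $M$
with the following property. Let $\Xi$ consist of $N$ pairs $(Y_0,Y_1)$,
independent given $M$, with $Y_0$ uniform and $Y_1$ drawn from $M(Y_0,\cdot)$.
Then $I(M;\Xi)\ge\psi(N,m^2)/84$.
\end{lem}

We now make a hidden chain with $O(m)$ states spell out such pairs. An idle
state converts cumulative information into prediction risk. That device is taken
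from \citet{HJW23}.

\begin{IEEEproof}[Proof of the lower bounds in Theorem~\ref{th:order}]
Let
\[
m=\lfloor k/8\rfloor,\qquad s=\Big\lceil\frac{\log m}{\log\ell}\Big\rceil,\qquad
\Delta=2s+1,\qquad N=\Big\lfloor\frac n{4\Delta}\Big\rfloor .
\]
We have $\Delta\le2\log k-3\le k/4$, so $N\ge1$. Since $s\le2L$, we also have
$N\ge n/(48L)$, and $m\ge k/16$. Let $M$ be given by Lemma~\ref{lem:pairs}.

For $0\le i<m$, let $w(i)$ be the $s$-digit expansion of $i$ in base $\ell$,
most significant digit first. Let $\bar w(i)$ be the same word reversed. The
hidden chain has four kinds of states, and each state emits a fixed symbol.
\begin{enumerate}
\item The \emph{idle} state emits $0$. It moves to the marker with probability
$1/n$, and otherwise stays in place.
\item The \emph{marker} emits $1$ and stands for the empty prefix.
\item The \emph{prefix} states are the non-empty prefixes of the words $w(i)$.
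Each emits its last letter. From the marker onwards, the prefix grows by one
letter per step, with the conditional probabilities that make the complete word
uniform among the $w(i)$. The complete word $w(i)$ moves to the suffix state
$\bar w(j)$ with probability $M(i,j)$.
\item The \emph{suffix} states are the non-empty suffixes of the words
$\bar w(j)$. Each emits its first letter and moves to the suffix obtained by
deleting that letter. A one-letter suffix moves to the idle state with
probability $\Delta/n$, and otherwise to the marker.
\end{enumerate}
There are $\lceil m/\ell^{s-t}\rceil$ prefixes of length $t$, hence at most
$2m+s\le3m$ prefix states. The same count applies to suffix states. So at most
$6m+2\le k$ states are used.

The output consists of idle runs of zeros and of \emph{episodes}
$1\,w(Y_0)\,\bar w(Y_1)$ of length $\Delta$. The marker can be reached from
every state, so the invariant law is unique. Idle periods and busy periods both
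have mean length $n$. The idle state therefore has invariant mass $1/2$,
whatever $M$ is. Let $P_M\in\Lambda$ be the resulting stationary source, and let
$W_1,W_2,\ldots$ be the output of the same chain started at the marker.

With probability at least $1-N\Delta/n\ge3/4$, the first $N$ episodes of $W$
follow one another without an idle period. This event is determined by
$W_{1:N\Delta}$, and it is independent of $M$ and of the pairs. When it occurs,
$W_{1:N\Delta}$ reveals $N$ pairs. By Lemma~\ref{lem:pairs},
\begin{equation}\label{eq:W}
I(M;W_{1:N\Delta})\ge\frac34\cdot\frac{\psi(N,m^2)}{84}\gtrsim\psi\Big(\frac nL,k^2\Big).
\end{equation}

Fix an integer $j$ with $n/2\le j\le n$ and a predictor $q(\cdot\mid x_{1:j})$.
For $\Delta\le t<j$, consider the event
$\mathcal E_t=\{X_{1:t}=0^t,\ X_{t+1}=1\}$. These events are disjoint and
determined by $X_{1:j}$. On $\mathcal E_t$ the state $Z_t$ is idle, since
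otherwise a marker would have emitted $1$ during the last $\Delta$ steps. So
$Z_{t+1}$ is the marker, and given $\mathcal E_t$ and $M$ the sequence
$X_{t+1},X_{t+2},\ldots$ is distributed as $W$. Moreover, for every $M$,
\[
P_M(\mathcal E_t)\ge\frac12\Big(1-\frac1n\Big)^{t-1}\frac1n\ge\frac1{6n}.
\]
The risk of $q$ is an average of non-negative relative entropies, one for each
value of $X_{1:j}$. Keep only the values that belong to some $\mathcal E_t$, and
average over $M$. This gives
\begin{align*}
\E\log\frac{P_M(X_{j+1}\mid X_{1:j})}{q(X_{j+1}\mid X_{1:j})}
&\ge\frac1{6n}\sum_{t=\Delta}^{j-1}I(M;W_{j-t+1}\mid W_{1:j-t})\\
&=\frac{I(M;W_{1:j-\Delta+1})}{6n}\ \ge\ \frac{I(M;W_{1:N\Delta})}{6n}.
\end{align*}
The equality uses the chain rule and $W_1=1$. The last inequality uses
$j-\Delta\ge n/4\ge N\Delta$.

Taking $j=n$ and using (\ref{eq:W}) gives the lower bound on $\Rp_n(\Lambda)$.
For a coding probability $Q$, the chain rule writes $D(P_M^n,Q)$ as the sum of
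the risks of its conditional probabilities at times $j=0,\ldots,n-1$. At least
$n/3$ of these times satisfy $j\ge n/2$. Hence
$R^*(\Lambda^n)\ge R^+(\Lambda^n)\ge I(M;W_{1:N\Delta})/18$, and (\ref{eq:W})
completes the proof.
\end{IEEEproof}

\section{A censoring code for hidden Markov classes}\label{sec:censor}

The argument of Proposition~\ref{prop:upper} loses a constant factor. When $n$
is well below $k^2$, a more literal form of censoring loses nothing to first
order.

Fix an integer $r$ and a number $\gamma\in(0,1/2]$. A \emph{censored matrix} is
specified by a list of $r$ states, with repetitions allowed, for each of the $k$
states. With probability $1-\gamma$ the chain moves to a uniform entry of the
current list. With probability $\gamma$ it \emph{escapes} to a uniform state.
Transitions missing from the lists are thus made only through the escape. There
are at most $k^{rk}$ censored matrices.

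Let $g(\x)$ be the largest probability given to $\x\in\X^n$ by a hidden Markov
model with a uniform initial state, a censored transition matrix and an
arbitrary emission matrix. For $\rho\in(0,1)$, the \emph{censoring code} is the
coding probability proportional to $g^\rho$.

\begin{prop}\label{prop:censor}
Let $k,\ell\ge2$, $n\ge1$, $\rho\in(0,1)$ and $\gamma\in(0,1/2]$. Put
$\tau=(k/\gamma)^\rho$ and $r=\lceil2\tau\gamma^{-2}\ln(kn)\rceil$. The regret
of the censoring code on $\Lambda_{k,\ell}$, and hence $R^*(\Lambda^n)$, is at
most
\[
(1-\rho)\,n\log\ell+4\gamma n+(rk+1)\log k+\psi(n,k\ell)+2 .
\]
\end{prop}

The proof builds on the next lemma, which says that censoring costs no more than
raising the likelihood to the power $1/\rho$. The lists are found by random
sampling, as in Maurey's empirical method \citep[see][]{Pi}.

\begin{lem}\label{lem:power}
With the parameters of Proposition~\ref{prop:censor}, let $p=1/\rho$ and
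$\kappa=(1-\gamma)^{p+1}$. For all $P\in\Lambda$ and $\x\in\X^n$,
\[
g(\x)\ge\frac{\kappa^n}k\,P^n(\x)^p .
\]
\end{lem}

\begin{IEEEproof}
Fix the parameters $(\pi,A,B)$ of $P$ and the string $\x$. Define the backward
vectors by
\[
\beta_n(a)=B(a,x_n),\qquad\beta_t(a)=B(a,x_t)\,(A\beta_{t+1})(a)\quad(t<n).
\]
Then $P^n(\x)=\sum_a\pi_a\beta_1(a)$. Form the list of each state $a$ from $r$
independent draws of $A(a,\cdot)$, and let $\tilde A$ be the resulting censored
matrix. We show that, with positive probability,
\begin{equation}\label{eq:step}
(\tilde A\beta_t^p)(a)\ge\kappa\,\big((A\beta_t)(a)\big)^p
\qquad\text{for all }a\text{ and all }2\le t\le n,
\end{equation}
where powers are taken entrywise.

Fix $a$ and $t$, and let $\mu=(A\beta_t)(a)$. We may assume that $\mu>0$. If
$\beta_t(b)>\tau\mu$ for some $b$, the escape alone gives
\[
(\tilde A\beta_t^p)(a)\ge\frac\gamma k(\tau\mu)^p=\mu^p .
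\]
Otherwise, the values of $\beta_t$ on the list of $a$ are independent variables
in $[0,\tau\mu]$ with mean $\mu$. By Chernoff's bound, their average is at least
$(1-\gamma)\mu$, except with probability at most
$\exp(-\gamma^2r/(2\tau))\le1/(kn)$. Outside this exceptional event, Jensen's
inequality gives $(\tilde A\beta_t^p)(a)\ge(1-\gamma)\big((1-\gamma)\mu\big)^p$.
There are fewer than $kn$ pairs $(a,t)$, so some choice of the lists satisfies
(\ref{eq:step}).

Let $\tilde\beta_t$ be the backward vectors of $(\tilde A,B)$ for this choice.
We claim that $\tilde\beta_t\ge\kappa^{n-t}\beta_t^p$. For $t=n$ this holds
because $B(a,x)\ge B(a,x)^p$. If it holds at $t+1$, then (\ref{eq:step}) gives
\[
\tilde\beta_t(a)\ge B(a,x_t)^p\,\kappa^{n-t-1}(\tilde A\beta_{t+1}^p)(a)
\ge\kappa^{n-t}\beta_t(a)^p .
\]
Finally,
$g(\x)\ge k^{-1}\max_a\tilde\beta_1(a)\ge k^{-1}\kappa^nP^n(\x)^p$.
\end{IEEEproof}

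\begin{IEEEproof}[Proof of Proposition~\ref{prop:censor}]
For a fixed censored matrix, the likelihood is a polynomial of degree $n$ in the
$k\ell$ emission probabilities. Proposition~\ref{prop:dim} and
Remark~\ref{rem:poly} give
\[
\sum_\x g(\x)\le\Gamma:=3\,k^{rk}\,2^{\psi(n,k\ell)} .
\]
By H\"older's inequality, $\sum_\x g(\x)^\rho\le\ell^{(1-\rho)n}\Gamma^\rho$. By
Lemma~\ref{lem:power}, $P^n(\x)\le(k\kappa^{-n})^\rho g(\x)^\rho$. So the regret
of the code is at most
\[
(1-\rho)n\log\ell+\rho\log(k\Gamma)+(1+\rho)\,n\log\frac1{1-\gamma}.
\]
It remains to use $\rho\le1$ and $-\log(1-\gamma)\le2\gamma$.
\end{IEEEproof}

We can now show that the censoring code is asymptotically minimax.

\begin{thm}\label{th:sharp}
Let $k\to\infty$, and let $\ell\ge2$ and $n\ge k$ depend on $k$ in such a way
that
\[
\frac{\log(k^2/n)}{\log(\ell\log k)}\longrightarrow+\infty .
\]
Then each of $R^+(\Lambda^n)$, $R^*(\Lambda^n)$ and $n\Rp_n(\Lambda)$ equals
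\[
(1+o(1))\,\frac nL\log\frac{k^2}n
=(1+o(1))\Big(2-\frac{\log n}{\log k}\Big)\,n\log\ell .
\]
\end{thm}

\begin{rem}
This is, to first order, the redundancy of a fully observed Markov chain on
words of length about $L$. In this range, hiding the states more cleverly gains
nothing. For $n$ close to $k^2$ or larger, Theorem~\ref{th:order} gives the
order, but we do not identify the constant.
\end{rem}

\begin{IEEEproof}
Let $\lambda=\log(k^2/n)$ and $\delta=\log(\ell\log k)$. By assumption,
$\delta=o(\lambda)$ and $\lambda\le\log k$.

For the upper bounds, take $\gamma=1/\log k$ and define $\rho$ by
$(1-\rho)\log k=\lambda+8\delta$. If $\rho\le0$, the trivial bound gives
$R^*(\Lambda^n)\le n\log\ell\le(\lambda+8\delta)n/L$. Otherwise, apply
Proposition~\ref{prop:censor}. We have $k\le k^{1+\rho}=n(\ell\log k)^{-8}$ and
$r=O(k^\rho\log^4k)$. So $4\gamma n$, $(rk+1)\log k$ and
$\psi(n,k\ell)=O(k\ell\log k)$ are all $O(n/\log k)$. In both cases,
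\[
R^*(\Lambda^n)\le(\lambda+8\delta)\frac nL+O\Big(\frac n{\log k}\Big)
=(1+o(1))\frac{\lambda n}L .
\]
The same bound holds at length $n+1$. Since $\log k=o(n/L)$, inequality
(\ref{eq:predup}) gives the upper bound on the prediction risk.

For the lower bounds, let $K=\lceil\log k\rceil$, and let $s$ be the largest
integer with $(K+1)s\ell^s\le k$. Put $m=\ell^s$ and $\Delta=(K+1)s$. Then
$s\le L$ and $\log m=\log k-O(\delta)$. Let $b$ be the largest power of $\ell$
not exceeding $m^2/(nK^2)$, and let $r=m/b$. For large $k$ these are integers,
and
\[
\log b=\lambda-O(\delta),\qquad r\ge K^2,\qquad mr\ge nK^2 .
\]

Draw $\theta$ as in Lemma~\ref{lem:blocks}. The hidden states are the triples
$(j,i,t)$ with $0\le j\le K$, $0\le i<m$ and $1\le t\le s$. There are at most
$k$ of them. The state $(j,i,t)$ emits the $t$th digit of $i$ in base $\ell$.
If $t<s$, it moves to $(j,i,t+1)$. If $t=s$ and $j<K$, it moves to
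$(j+1,\theta(j+1,i,V),1)$ for a uniform block $V$. If $t=s$ and $j=K$, it moves
to $(0,Y,1)$ for a uniform $Y$. The output spells a succession of paths, each
taking $\Delta$ symbols. Under the stationary law, the phase $\varphi$, that is,
the pair $(j,t)$ at time $1$, is uniform over $\Delta$ values whatever $\theta$
is.

Let $n'$ be $n$ or $nK$. Given $\varphi$, the string $X_{1:n'}$ reveals
$N=\lfloor n'/\Delta\rfloor-1$ complete paths, which are independent given
$\theta$. We have $KN=(1-o(1))n'/s$ and $N/(mr)\le1/K$. By
Lemma~\ref{lem:blocks},
\[
I(\theta;X_{1:n'})\ge I(\theta;X_{1:n'}\mid\varphi)-\log\Delta
\ge\frac{KN\log b}{1+2/K}-\log\Delta\ge(1-o(1))\frac{\lambda n'}L .
\]
With $n'=n$, this and (\ref{eq:basic}) give the lower bounds on $R^+$ and $R^*$.
With $n'=nK$, inequality (\ref{eq:predlow}) gives
\[
\Rp_n(\Lambda)\ge(1-o(1))\frac\lambda L-\frac{\log\ell}K-\frac{\log k}{n+1}.
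\]
The last two terms are $O(1/L)$, and $\lambda\to\infty$.
\end{IEEEproof}

\begin{cor}\label{cor:sample}
Fix $\epsilon\in(0,1)$, and let $k\to\infty$ with $\ell=k^{o(1)}$. Let
$n_\epsilon$ be the least integer such that
$\Rp_n(\Lambda_{k,\ell})\le\epsilon\log\ell$ for all $n\ge n_\epsilon$. Then
\[
n_\epsilon=k^{2-\epsilon+o(1)} .
\]
\end{cor}

\begin{IEEEproof}
Fix $0<\eta<\min(\epsilon,1-\epsilon)$. By Theorem~\ref{th:sharp}, the risk at
$n=\lceil k^{2-\epsilon-\eta}\rceil$ exceeds $\epsilon\log\ell$ for large $k$.
Conversely, apply Proposition~\ref{prop:censor} at length $n+1$ with
$\rho=1-\epsilon+\eta$ and $\gamma=1/\log k$. Uniformly over
$n\ge k^{2-\epsilon+2\eta}$, all terms but the first are $o(n)$. By
(\ref{eq:predup}), the risk is then at most $(\epsilon-\eta)\log\ell+o(1)$.
Letting $\eta\to0$ completes the proof.
\end{IEEEproof}

\appendices

\section{Properties of the function $\psi$}\label{app:psi}

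Symmetry and homogeneity are clear from the definition. Writing
$\psi(N,d)=(N+d)\log(N+d)-N\log N-d\log d$ shows that
$\partial\psi/\partial N=\log(1+d/N)>0$. If $N\le d$, then $\log(1+d/N)\ge1$ and
$d\log(1+N/d)\le N\log e$, which proves (\ref{eq:psi}). For integers $N$ and
$d$, the number of monomials of degree at most $N$ in $d$ variables is
$\binom{N+d}d$. By the binomial theorem, this is at most
$(N+d)^{N+d}/(N^Nd^d)=2^{\psi(N,d)}$.

\section{Proof of Lemma~\ref{lem:pairs}}\label{app:pairs}

Assume first that $N\le8m^2$. Use the prior of Lemma~\ref{lem:blocks} with
$K=1$, $r=\min(\lceil N/m\rceil,\lfloor m/2\rfloor)$ and
$b=\lfloor m/r\rfloor\ge2$. Row $i$ of $M$ is uniform on the $r$ points
$\theta(1,i,v)$, so $M$ and $\theta$ determine each other. Since
$mr\ge\min(N,m^2/3)$,
\[
I(M;\Xi)\ge\frac{\log b}{1/N+2/(mr)}\ge\frac{\min(N,m^2)}7\log b .
\]
If $N\le m$, then $b=m$. If $m<N\le m^2$, then $b\ge m/(2r)\ge m^2/(4N)$. In
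both cases $1+m^2/N\le b^4$, so (\ref{eq:psi}) gives $\psi(N,m^2)\le12N\log b$.
If $m^2<N\le8m^2$, then $\psi(N,m^2)\le3m^2\log9\le12m^2\log b$. The lemma
follows in all three cases.

Assume now that $N>8m^2$. We pair the letters, as in \citet[Theorem 5]{BGG}. Let
$r=\lfloor m/2\rfloor$. For $0\le i<m$ and $0\le v<r$, let $\theta_{iv}$ be
independent and uniform on $[0,1]$, and set
\[
M(i,2v)=\frac{\theta_{iv}}r,\qquad M(i,2v+1)=\frac{1-\theta_{iv}}r .
\]
The number $T$ of pairs with $Y_0=i$ and $Y_1\in\{2v,2v+1\}$ is binomial with
parameters $N$ and $1/(mr)$, independently of $M$. Given $T$, the posterior mean
of $\theta_{iv}$ has mean squared error $1/(6(T+2))$. Since
$\E[1/(T+1)]\le mr/N$, the overall mean squared error is at most $mr/(6N)$. The
differential entropy of $\theta_{iv}$ is zero, and Gaussian laws maximize
entropy for a given variance. Hence
\[
I(\theta_{iv};\Xi)\ge\frac12\log\frac{6N}{2\pi e\,mr}\ge\frac12\log\frac N{2m^2}
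\ge\frac14\log\Big(1+\frac N{m^2}\Big).
\]
The $mr\ge m^2/3$ parameters are independent, so $I(M;\Xi)$ is at least the sum
of these terms. By (\ref{eq:psi}),
\[
I(M;\Xi)\ge\frac{m^2}{12}\log\Big(1+\frac N{m^2}\Big)\ge\frac{\psi(N,m^2)}{36}.
\]

\end{document}
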